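\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\oo}{\infty}
\newcommand{\M}{\mathcal M}
\newcommand{\dn}{\!\!\downarrow}
\newcommand{\wL}{\widetilde{L^1}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Core decreasing functions without a total order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The down spaces of $L^1$ and $L^\oo$, and their associate spaces, are known to form exact Calder\'on couples when monotonicity is determined by a totally ordered family of sets. Here the ordering hypothesis is removed, so that functions decreasing in each of several variables, or along a partial order, are included. For every family, both couples are shown to be Calder\'on couples with constant at most $11/9$ and divisibility constant $1$. Their interpolation spaces are described by level functions and least core decreasing majorants.

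The couples are exact if and only if the family generates a chain or a ring of sets. For functions decreasing in each of two or more variables the constant is at least $2/\sqrt3$. If the operators must be contractions on the Lebesgue space of the couple, the best bound on the other space, valid for all families, is $e$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A nonnegative function on the half line is decreasing when its level sets belong to a fixed chain of intervals. A function that decreases in each of several variables, or along each branch of a tree, also has its level sets in a fixed family, but that family is not a chain. We show that the interpolation theory built on decreasing functions survives without the chain, and we identify the cases in which it remains isometric.

On the half line the theory rests on two constructions, Halperin's level function $f^o$, see \cite{H}, and the least decreasing majorant $\widetilde f$. They turn a rearrangement invariant space $X$ into spaces $X^o$ and $\widetilde X$, with norms $\|f^o\|_X$ and $\|\widetilde f\|_X$. Masty\l o and Sinnamon proved in \cite{MS1} that $(L^1,(L^\oo)^o)$ is an exact Calder\'on couple. Le\'snik proved in \cite{Le} that $(\wL,L^\oo)$ is a Calder\'on couple, and exactness followed in \cite{MS2}. Santacruz Hidalgo and Sinnamon \cite{SS} replaced the intervals by any totally ordered family of sets of finite measure, an \emph{ordered core}. Their main result, \cite[Theorem 8.10]{SS}, says that the exact interpolation spaces of the two couples are the spaces $X^o$ and $\widetilde X$. Down spaces have since been defined over von Neumann algebras in \cite{Sa}, again from a totally ordered family.

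The proofs in \cite{SS} transfer every function to the half line along one chain. Without a total order, each function has its own chain of level sets, and an operator must pass between unrelated chains. A model for this step appears in \cite{MS2}. Let $m$ be the best constant for the relative Calder\'on property from $(L^1,L^\oo)$ to $(\wL,L^\oo)$ on the half line, and let $n$ be the best constant from $(L^1,(L^\oo)^o)$ to $(L^1,L^\oo)$. It is shown there that $9/8\le m\le4$ and $9/8\le n\le2$. Our results give
\[
1.154\ldots=2/\sqrt3\le m\le n\le 11/9=1.222\ldots,
\]
and the upper bound holds for arbitrary families of sets. We do not determine $m$ and $n$, although we suspect that both equal $2/\sqrt3$. For operators that are contractions on the Lebesgue space of the couple we do find the best constant.

Several ingredients are borrowed. For bounded functions supported in a core set, our level function is the isotonic regression, or conditional expectation given a $\sigma$-lattice, of \cite{Br} and \cite{BBBB}. The $K$-functional of $(\wL,L^\oo)$ is a case of the formula for capacities, see \cite{CMS}. The operators of Lemma \ref{A} refine the dyadic averaging operator of \cite{MS2} by averaging over all shifts of a geometric partition. This device, and the constant $e$ that it produces, are familiar from online algorithms, see \cite{CK}. The examples in Lemma \ref{low} develop the two-step example of \cite{MS2}.

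Section \ref{background} collects the known results we use. The two constructions are made in Section \ref{core} and illustrated in Section \ref{examples}. Section \ref{spaces} introduces the spaces and finds their $K$-functionals and divisibility constants. The operators are built in Section \ref{maps}. Section \ref{limits} contains the lower bounds and the characterization of exactness, and the interpolation spaces are described in Section \ref{interp}.

Throughout, $(U,\Sigma,\mu)$ is a $\sigma$-finite measure space, and sets or functions that agree $\mu$-a.e.\ are identified.

\begin{definition}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A \emph{core} is any family $\mathcal A\subseteq\Sigma$ of sets of finite measure, countably many of which cover $U$.
\item The \emph{enriched core} $\M$ is the smallest family that contains $\mathcal A$ and $\emptyset$ and is closed under countable intersections and under countable unions of finite measure. It is a \emph{chain} if it is totally ordered by inclusion, and a \emph{ring} if it is closed under differences.
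\item A function $g:U\to[0,\oo]$ is \emph{core decreasing} if $\{g>s\}$ is a countable union of members of $\M$ for each $s\ge0$. These functions form the cone $L^\downarrow$.
\item The spaces $D^\oo$ and $\wL$ are defined by the norms
\[
\|f\|_{D^\oo}=\sup_{M\in\M}\frac1{\mu(M)}\int_M|f|\,d\mu,\qquad \|g\|_{\wL}=\inf\bigg\{\int_Uh\,d\mu:|g|\le h\in L^\downarrow\bigg\}.
\]
\end{enumerate}
\end{definition}

The main results may be stated briefly as follows. They hold for every core.
\begin{enumerate}[label=, left=0pt, itemsep=1ex]
\item\textbf{Calder\'on Couples:} Both $(L^1,D^\oo)$ and $(\wL,L^\oo)$ have Calder\'on constant at most $11/9$ and divisibility constant $1$. Up to a factor $11/9$ in the norm, their exact interpolation spaces are the spaces $X^o$ and $\widetilde X$, for universally rearrangement invariant $X$.
\item\textbf{Exactness:} Either couple is an exact Calder\'on couple if and only if $\M$ is a chain or a ring. So the theorems of \cite{SS} and of Calder\'on \cite{Ca} account for all the exact cases.
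\item\textbf{Constants:} The operators in the Calder\'on property may instead be taken to have norm at most $1$ on the Lebesgue space and at most $e$ on the other space. For functions decreasing in each variable on $(0,\oo)^d$, $d\ge2$, the constant $e$ cannot be reduced, and $11/9$ cannot be replaced by a number less than $2/\sqrt3$.
\end{enumerate}

\section{Notation and Background}\label{background}

Scalars are real, $y_+=\max(y,0)$, and $0/0=0$. Integrals are over the whole space unless a set is indicated.

\subsection{Rearrangements and function spaces}
The nonincreasing rearrangement of $f$ is $f^*$. We write $f\prec g$ if $\int_0^tf^*\le\int_0^tg^*$ for all $t>0$; the two functions may live on different measure spaces. Recall that
\begin{equation}\label{hinge}
\int_0^tf^*=\inf_{s\ge0}\bigg(\int(|f|-s)_+\,d\mu+st\bigg).
\end{equation}
So $f\prec g$ whenever $\int(|f|-s)_+\le\int(|g|-s)_+$ for all $s>0$. We also use the inequality $\int|fg|\le\int_0^\oo f^*g^*$ and Hardy's lemma: If $f\prec g$, then $\int_0^\oo f^*h^*\le\int_0^\oo g^*h^*$. See \cite{BS}.

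Banach function spaces, the associate space $X'$, and the Fatou property are as in \cite{Z} and \cite{SS}. All our spaces are saturated. The space $X'$ has the Fatou property, and $X''=X$ isometrically if $X$ has it. In general, by the Lorentz--Luxemburg theorem,
\begin{equation}\label{LL}
\|h\|_{X''}=\inf\{\lim\|h_n\|_X:0\le h_n\uparrow|h|\}.
\end{equation}
A nonzero Banach function space $X$ is \emph{universally rearrangement invariant} (u.r.i.) if $f\prec g\in X$ implies $f\in X$ and $\|f\|_X\le\|g\|_X$. In that case $X\supseteq L^1\cap L^\oo$ and $X'$ is u.r.i.

\subsection{Calder\'on couples}\label{CC}
Let $\mathbf X=(X_0,X_1)$ and $\mathbf Y=(Y_0,Y_1)$ be compatible couples. A linear map $T:X_0+X_1\to Y_0+Y_1$ has \emph{bounds} $(a,b)$ if its norm is at most $a$ from $X_0$ to $Y_0$ and at most $b$ from $X_1$ to $Y_1$. It is a \emph{contraction} if it has bounds $(1,1)$. As usual,
\[
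K(f,t;\mathbf X)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f_0+f_1=f\}.
\]
The pair $(\mathbf X,\mathbf Y)$ is \emph{$(a,b)$-Calder\'on} if, whenever $K(f,\cdot\,;\mathbf Y)\le K(g,\cdot\,;\mathbf X)$, some $T:\mathbf X\to\mathbf Y$ with bounds $(a,b)$ satisfies $Tg=f$. When $\mathbf Y=\mathbf X$ we apply the term to $\mathbf X$ itself. The \emph{Calder\'on constant} is the infimum of those $C$ for which the pair, or couple, is $(C,C)$-Calder\'on. An \emph{exact Calder\'on couple} is one that is $(1,1)$-Calder\'on.

Let $\omega_j$ denote nonnegative concave functions on $(0,\oo)$ with $\sum_j\omega_j(1)<\oo$. A couple has \emph{divisibility constant $1$} if $K(f,\cdot)\le\sum_j\omega_j$ always implies $f=\sum_jf_j$ in $X_0+X_1$, with $K(f_j,\cdot)\le\omega_j$. For a parameter $\Phi$ of the $K$-method, $\mathbf X_\Phi$ is the exact interpolation space with norm $\|K(f,\cdot\,;\mathbf X)\|_\Phi$. We rely on four known results.
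\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Over any $\sigma$-finite measure, $(L^1,L^\oo)$ is an exact Calder\'on couple with $K$-functional $\int_0^tf^*$. The u.r.i.\ spaces are exactly the spaces $(L^1,L^\oo)_\Phi$. See \cite{Ca} and \cite[Section 2.2]{SS}.
\item\label{K2} If $\varphi\ge0$ is nonincreasing on $(0,\oo)$ and $\int_0^t\varphi\le\sum_j\omega_j(t)$ for all $t$, then $\varphi=\sum_j\varphi_j$, where each $\varphi_j\ge0$ is nonincreasing and $\int_0^t\varphi_j\le\omega_j(t)$. This comes from \cite[Theorem 5b]{BS86}; see the proof of \cite[Lemma 8.9]{SS}.
\item\label{K3} If $\mathbf X$ is $(C,C)$-Calder\'on with divisibility constant $1$, then every exact interpolation space $Y$ equals some $\mathbf X_\Phi$, and $\|f\|_{\mathbf X_\Phi}\le\|f\|_Y\le C\|f\|_{\mathbf X_\Phi}$. See \cite[Theorem 4.4.5]{BK} and \cite[Section 1]{MS2}.
\item\label{K4} If the core is totally ordered, $(L^1,D^\oo)$ is an exact Calder\'on couple. See \cite[Theorems 7.4 and 8.6]{SS}.
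\end{enumerate}

\section{Majorants and Level Functions}\label{core}

Fix a core, and fix sets $U_n\in\M$ that increase to $U$. A set $E$ is a countable union of members of $\M$ if and only if $E\cap U_n\in\M$ for all $n$. Such sets are therefore closed under countable unions and intersections, and those of finite measure belong to $\M$. It follows that $L^\downarrow$ contains the nonnegative constants and is closed under sums, countable suprema and infima, and composition with nonnegative nondecreasing functions. Writing $g=\int_0^\oo\chi_{\{g>s\}}\,ds$ we see that, for $f,h\ge0$,
\begin{equation}\label{cake}
\int_Mf\le\int_Mh\ \text{ for all }M\in\M\quad\Longrightarrow\quad\int fg\le\int hg\ \text{ for all }g\in L^\downarrow.
\end{equation}
Let $B=B(U)$ be the set of bounded nonnegative measurable functions that vanish outside some member of $\M$. Every nonnegative measurable function is an increasing limit of functions in $B$.

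The first construction needs only the closure properties of $L^\downarrow$.

\begin{lemma}\label{maj} Every measurable $g$ has a least majorant $\widetilde g\in L^\downarrow$ of $|g|$. The map $g\mapsto\widetilde g$ is sublinear and takes $B$ into $B$. If $0\le g_n\uparrow g$, then $\widetilde{g_n}\uparrow\widetilde g$.
\end{lemma}
\begin{proof} The core decreasing majorants of $|g|$ include the constant $\oo$ and are closed under countable infima. Their essential infimum is the infimum of countably many of them, so it is the least one. The other claims hold because $\widetilde g+\widetilde h$, $\|g\|_\oo\chi_M$ and $\sup_n\widetilde{g_n}$ are core decreasing majorants of the functions concerned.
\end{proof}

For the second, note that $L^\downarrow\cap L^2$ is a closed convex cone in $L^2$, since an $L^2$ limit is the upper limit of a subsequence.

\begin{lemma}\label{level} There is a unique map $f\mapsto f^o=|f|^o$, from measurable functions to $L^\downarrow$, such that $f^o$ is the point of $L^\downarrow\cap L^2$ nearest to $f$ when $f\in B$, and $f_n^o\uparrow f^o$ when $0\le f_n\uparrow f$. For all $M\in\M$:
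\begin{enumerate}[label=(\alph*)]
\item\label{la} $\int_M|f|\le\int_Mf^o$, and $f=0$ on $\{f^o=0\}$;
\item\label{lb} if $f\in B$, then $f^o\in B$ and $\int f\,\phi(f^o)=\int f^o\phi(f^o)$ for every Borel $\phi\ge0$;
\item\label{lc} if $f^o<\oo$ and $\psi$ is continuous and nondecreasing with $\psi(0)=0$, then
\[
\int_M|f|\,\psi(f^o)/f^o\le\int_M\psi(f^o);
\]
\item\label{ld} $\int(f^o-s)_+=\sup_{N\in\M}\int_N(|f|-s)$ for all $s\ge0$.
\end{enumerate}
\end{lemma}
We call $f^o$ the \emph{level function} of $f$.
\begin{proof} \textbf{Functions in $B$.} Let $0\le f\le c\chi_N$ with $N\in\M$, and let $f^o$ be the nearest point. The function $\min(f^o,c\chi_N)$ is at least as near, so $f^o\le c\chi_N$. Also, $\int(f-f^o)g\le0$ for all $g$ in the cone, with equality for $g=f^o$. Both $(f^o-s)_+$ and $\min(f^o,s)$ are in the cone and their sum is $f^o$. Hence $\int(f-f^o)(f^o-s)_+=0$ for $s\ge0$. Differentiate from the right in $s$, and also take $g=\chi_M$, to get
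\begin{equation}\label{proj}
\int_{\{f^o>s\}}(f-f^o)=0\quad(s\ge0),\qquad\int_M(f-f^o)\le0\quad(M\in\M).
\end{equation}
In particular, $\int f\le\int f^o=\int_{\{f^o>0\}}f$, which completes \ref{la}. The first part of \eqref{proj} now gives \ref{lb}. For \ref{ld}, we have $\int_M(f-s)\le\int(f^o-s)_+$, with equality when $M=\{f^o>s\}$.

For $0\le r<s$, apply \eqref{proj} to the set $(M\cap\{f^o>r\})\cup\{f^o>s\}\in\M$. This gives $\int_{M\cap\{r<f^o\le s\}}(f-f^o)\le0$. So the finite signed measure $E\mapsto\int_{M\cap\{f^o\in E\}}(f-f^o)$ on $(0,\oo)$ is nonpositive. Integrating $\psi(s)/s$ against it proves \ref{lc}.

Now let $f\le h$ in $B$, and put $F=\{f^o>s\}$ and $H=\{h^o>s\}$. Applying \eqref{proj} for $f$ to $F$ and $F\cap H$, and for $h$ to $H$ and $F\cup H$, we find
\[
\int_{F\setminus H}f^o\le\int_{F\setminus H}f\le\int_{F\setminus H}h\le\int_{F\setminus H}h^o.
\]
But $h^o\le s<f^o$ on $F\setminus H$, so this set is null. Thus $f^o\le h^o$.

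\textbf{General functions.} Let $f^o$ be the essential supremum of $\{h^o:h\in B,\ h\le|f|\}$. Suppose $0\le f_n\uparrow f$ and $h\in B$ with $h\le f$. Then $\min(h,f_n)\to h$ in $L^2$. The nearest point map is continuous, so $h^o\le\sup_nf_n^o$. Therefore $f_n^o\uparrow f^o$. This proves existence, and uniqueness is clear. Taking $f_n\in B$ increasing to $|f|$, we get \ref{la} and \ref{ld} by monotone convergence, and \ref{lc} by Fatou's lemma.
\end{proof}

\section{Examples}\label{examples}

The first two examples are the cases already understood.

\begin{example} If $\mathcal A$ is a full ordered core in the sense of \cite{SS}, then $\M$ and $L^\downarrow$ are the enriched core and the cone used there, by \cite[Theorem 4.2 and Lemma 4.3]{SS}. The level functions agree as well. Indeed, for $f\in B$ the two candidates have the same rearrangement, by Theorem \ref{Kf} below and \cite[Theorem 8.4]{SS}. Their level sets lie in one chain, so they are equal. Both constructions respect increasing limits.
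\end{example}

\begin{example}\label{ring} If $\M$ is a ring, the countable unions of its members form a $\sigma$-algebra $\mathcal F$ on which $\mu$ is $\sigma$-finite. Then $L^\downarrow$ consists of the nonnegative $\mathcal F$-measurable functions, $f^o=\mathbb E(|f|\mid\mathcal F)$, and $\|f\|_{D^\oo}=\|f^o\|_{L^\oo}$. For the core of all sets of finite measure, $f^o=\widetilde f=|f|$, $D^\oo=L^\oo$ and $\wL=L^1$.
\end{example}

The next two are in general neither chains nor rings.

\begin{example}\label{box} Let $U=(0,\oo)^d$ with Lebesgue measure, and let $\mathcal A$ consist of the boxes $(0,x_1]\times\dots\times(0,x_d]$. A down-set for the coordinatewise order has a null boundary, and its interior is a countable union of boxes. So $\M$ consists of the down-sets of finite measure, and $L^\downarrow$ consists of the nonnegative functions that are nonincreasing in each variable.
\end{example}

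\begin{example} Let $U$ be a countable partially ordered set whose points have positive mass, and suppose the sets $\{v:v\le u\}$ have finite measure. They form a core, $L^\downarrow$ is the cone of nonnegative order reversing functions, and $\widetilde g(u)=\sup_{v\ge u}|g(v)|$. Here $\M$ is a chain only if the order is total, and a ring only if no two distinct points are comparable.
\end{example}

\section{Spaces and Their $K$-Functionals}\label{spaces}

\begin{definition} For a u.r.i.\ space $X$, the spaces $X^o$, $\widetilde X$ and the \emph{down space} $X\dn$ are defined by $\|f\|_{X^o}=\|f^o\|_X$, $\|f\|_{\widetilde X}=\|\widetilde f\|_X$, and
\[
\|f\|_{X\!\downarrow}=\sup\bigg\{\int|f|g:g\in L^\downarrow,\ \|g\|_{X'}\le1\bigg\}.
\]
\end{definition}
This agrees with the earlier definition of $\wL$. Clearly $\widetilde{L^\oo}=L^\oo$ and $L^1\dn=L^1$, and \eqref{cake} gives $L^\oo\dn=D^\oo$. The duality theory of \cite{SS} carries over with no loss.

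\begin{theorem}\label{dual} Let $X$ be u.r.i. Then $\widetilde X$ is a Banach function space, with the Fatou property if $X$ has it. With identical norms,
\[
X\dn=\big(\widetilde{X'}\big)'=(X'')^o\quad\text{and}\quad(X\dn)'=\widetilde{X'}.
\]
In particular, $D^\oo$ and $\wL$ have the Fatou property and are associate to each other.
\end{theorem}
\begin{proof} By Lemma \ref{maj}, $\widetilde X$ is a normed lattice that contains $B$ and inherits the Fatou property. It is complete because $\sum\widetilde{g_n}$ is a core decreasing majorant of $\sum|g_n|$. The inequality $|fg|\le|f|\widetilde g$ gives $X\dn=(\widetilde{X'})'$. The Fatou property of $\widetilde{X'}$ then gives $(X\dn)'=\widetilde{X'}$.

By Lemma \ref{level}\ref{la} and \eqref{cake}, $\|f\|_{X\!\downarrow}\le\|f^o\|_{X''}$. Both sides respect increasing limits, so for the reverse inequality we may take $f\in B$. Let $\|g\|_{X'}\le1$ and let $h\le f^o$ be a nonnegative, nondecreasing step function of $f^o$. Write $h=\sum h_i\chi_{E_i}$, with $h_1>h_2>\dots>0$ and disjoint non-null $E_i$, and set $t_i=\mu(E_1\cup\dots\cup E_i)$, $t_0=0$. Let $g_1$ equal the mean of $g^*$ over $(t_{i-1},t_i)$ on $E_i$, and zero elsewhere. Then $g_1\in L^\downarrow$, $g_1\prec g$, and $g_1$ is a function of $f^o$. By Lemma \ref{level}\ref{lb},
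\[
\|f\|_{X\!\downarrow}\ge\int fg_1=\int f^og_1\ge\int hg_1=\int_0^\oo h^*g^*\ge\int h|g|.
\]
Let $h\uparrow f^o$ and take the supremum over $g$.
\end{proof}

From now on we write $\bD=(L^1,D^\oo)$ and $\bE=(\wL,L^\oo)$, with a subscript for the underlying space when needed.

\begin{theorem}\label{Kf} For measurable $f$ and $t>0$,
\[
K(f,t;\bD)=\int_0^t(f^o)^*\quad\text{and}\quad K(f,t;\bE)=\int_0^t(\widetilde f)^*.
\]
In each case, $f$ belongs to the sum of the two spaces exactly when the integral is finite.
\end{theorem}
\begin{proof} Let $f=f_0+f_1$ and $s=\|f_1\|_{D^\oo}$. Then $\int_M(|f|-s)\le\|f_0\|_{L^1}$ for all $M\in\M$, so $\int(f^o-s)_+\le\|f_0\|_{L^1}$ by Lemma \ref{level}\ref{ld}. Conversely, suppose $\int(f^o-s)_+<\oo$. Take $f_0=f\,(f^o-s)_+/f^o$ and $f_1=f\min(f^o,s)/f^o$. By parts \ref{la} and \ref{lc} of the same lemma, $f=f_0+f_1$, $\|f_0\|_{L^1}\le\int(f^o-s)_+$ and $\|f_1\|_{D^\oo}\le s$. Now \eqref{hinge} gives the first formula.

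If $f=f_0+f_1$ and $s=\|f_1\|_{L^\oo}$, then $(\widetilde f-s)_+\le\widetilde{f_0}$. Conversely, $f_0=\sgn(f)(|f|-s)_+$ satisfies $\widetilde{f_0}\le(\widetilde f-s)_+$ and $|f-f_0|\le s$. Apply \eqref{hinge} again.
\end{proof}

Divisibility involves the level sets of only one function, and it too survives with no loss.

\begin{theorem}\label{div} Both $\bD$ and $\bE$ have divisibility constant $1$.
\end{theorem}
\begin{proof} Suppose $K(f,\cdot)\le\sum_j\omega_j$. Let $h=f^o$ for $\bD$ and $h=\widetilde f$ for $\bE$. By Theorem \ref{Kf} and \ref{K2}, $h^*=\sum_j\varphi_j$, where the $\varphi_j$ are nonincreasing and $\int_0^t\varphi_j\le\omega_j(t)$. We may take them right continuous.

Let $\eta_j$ be the measure on $(0,\oo]$ with $\eta_j((t,\oo])=\varphi_j(t)$, and let $\eta=\sum_j\eta_j$. Choose Borel functions $\theta_j:[0,\oo]\to[0,1]$ with $\sum_j\theta_j=1$ and $d\eta_j=\theta_j\,d\eta$. Put $\lambda(s)=\mu\{h>s\}$. Since $\lambda(s)>t$ if and only if $s<h^*(t)$, the measure $\eta$ is the image under $\lambda$ of Lebesgue measure on $\{s>0:\lambda(s)>0\}$. The functions $\psi_j(s)=\int_0^s\theta_j(\lambda(r))\,dr$ are continuous and nondecreasing, $\sum_j\psi_j(s)=s$, and
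\[
\psi_j(h)^*(t)=\psi_j(h^*(t))=\int_{\{r:\lambda(r)>t\}}\theta_j(\lambda(r))\,dr=\varphi_j(t).
\]

Set $f_j=f\psi_j(h)/h$, so that $\sum_jf_j=f$ pointwise. For $\bE$ we have $\widetilde{f_j}\le\psi_j(h)$. For $\bD$, parts \ref{lc} and \ref{ld} of Lemma \ref{level} give $\int(f_j^o-s)_+\le\int(\psi_j(h)-s)_+$, so $f_j^o\prec\psi_j(h)$. In both cases $K(f_j,\cdot)\le\omega_j$. As $\sum_j\omega_j(1)<\oo$, the series also converges to $f$ in norm.
\end{proof}

\section{Maps Between Cores}\label{maps}

In this section $(U,\mu)$ and $(V,\nu)$ are $\sigma$-finite measure spaces, each with its own core. Multiplication by a function bounded by $1$ is a contraction on any couple of Banach function spaces, a fact we use freely.

The first lemma allows the operator to depend on a test function.

\begin{lemma}\label{orbit} Let $\mathbf X$ be a compatible couple, let $\mathbf Y$ be $\bD_V$ or $\bE_V$, and let $\mathcal C$ be the set of maps $\mathbf X\to\mathbf Y$ with bounds $(c_0,c_1)$. Let $g\in X_0+X_1$ and $f\in Y_0+Y_1$. Then $f=Tg$ for some $T\in\mathcal C$ if and only if
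\begin{equation}\label{test}
\int v|f|\,d\nu\le\sup_{T\in\mathcal C}\int v\,Tg\,d\nu\quad\text{for all }v\in B(V).
\end{equation}
\end{lemma}
\begin{proof} The set $O=\{Tg:T\in\mathcal C\}$ is convex, and it contains $k$ whenever $|k|\le|k'|$ for some $k'\in O$. In particular, \eqref{test} is necessary.

Take core sets $V_n\uparrow V$ and let $w=\sum_n2^{-n}(1+\nu(V_n))^{-1}\chi_{V_n}$. Then $Y_0+Y_1$ embeds continuously in $Z=L^1(w\,d\nu)$. We show that $O$ is closed in $Z$. Suppose $T_n\in\mathcal C$ and $T_ng\to k$ in $Z$. Let $\Lambda h$ be the weak$^*$ limit of $T_nh$ in $Z^{**}=(L^\oo_\nu)^*$ along a fixed free ultrafilter. Let $P:Z^{**}\to Z$ be the Yosida--Hewitt projection onto the countably additive part, see \cite{YH}. It is linear and $|P\zeta|\le|\zeta|$. The linear map $T=P\Lambda$ satisfies $Tg=k$. If $h\in X_j$, $0\le\phi\in L^\oo_\nu$ and $\|\phi w\|_{Y_j'}\le1$, then
\[
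\int|Th|\,\phi w\,d\nu\le\langle|\Lambda h|,\phi\rangle=\sup_{|\psi|\le\phi}\lim_n\int(T_nh)\,\psi w\,d\nu\le c_j\|h\|_{X_j}.
\]
Every nonnegative element of the unit ball of $Y_j'$ is an increasing limit of such functions $\phi w$, and $Y_j''=Y_j$. Hence $T\in\mathcal C$ and $k\in O$.

If $f\notin O$, the Hahn--Banach theorem gives $\phi\in L^\oo_\nu$ with
\[
\int|\phi|w|f|\,d\nu>\sup_{k\in O}\int\phi wk\,d\nu=\sup_{k\in O}\int|\phi|w|k|\,d\nu.
\]
Then \eqref{test} fails for some $v\in B(V)$ with $v\le|\phi|w$.
\end{proof}

Our operators will factor through a couple $(L^1_\tau,L^\oo_\tau)$. The step out of that couple costs nothing.

\begin{lemma}\label{W} Let $\xi\ge0$ be a bounded measurable function on a $\sigma$-finite measure space $(\Omega,\tau)$, and let $v\in B(V)$. Then
\[
\sup_W\int v\,W\xi\,d\nu\ge\int_0^\oo\xi^*(\widetilde v)^*,
\]
where $W$ runs over the contractions from $(L^1_\tau,L^\oo_\tau)$ to $\bD_V$.
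\end{lemma}
\begin{proof} Let $\varepsilon>0$. By Theorem \ref{dual} there is a $\phi\ge0$ with $\|\phi\|_{D^\oo}\le1$ and $\int v\phi\,d\nu>\int\widetilde v\,d\nu-\varepsilon$. Let $d\nu_1=\phi\,d\nu$, and let $\#$ denote rearrangement with respect to $\nu_1$. The sets $\{\widetilde v>s\}$ are in the enriched core, so
\[
\nu_1\{v>s\}\le\nu_1\{\widetilde v>s\}\le\nu\{\widetilde v>s\}.
\]
Thus $v^\#\le(\widetilde v)^*$, and the integrals of these two functions differ by less than $\varepsilon$. By monotone convergence there are integrable simple functions $0\le\xi_1\le\xi$ and $0\le v_1\le v$ such that
\[
\int_0^\oo\xi_1^*v_1^\#\ge\int_0^\oo\xi^*(\widetilde v)^*-\varepsilon\|\xi\|_\oo-\varepsilon.
\]
Let $P_i$ be the sets of positive $\tau$-measure on which $\xi_1$ takes its positive values, and let $I_i$ be the intervals on which $\xi_1^*$ takes the same values. Define $Q_k$ and $J_k$ in the same way from $v_1$, $\nu_1$ and $v_1^\#$. Set
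\[
Hh=\sum_{i,k}\frac{|I_i\cap J_k|}{|I_i|\,|J_k|}\bigg(\int_{P_i}h\,d\tau\bigg)\chi_{Q_k}.
\]
The map $H$ is positive, $|Hh|\le\|h\|_{L^\oo_\tau}$, and $\int|Hh|\,d\nu_1\le\|h\|_{L^1_\tau}$. So $W=\phi H$ is a contraction into $\bD_V$. Finally,
\[
\int v\,W\xi\,d\nu\ge\int v_1H\xi_1\,d\nu_1=\int_0^\oo\xi_1^*v_1^\#.\qedhere
\]
\end{proof}

The constants arise in the step into $(L^1_\tau,L^\oo_\tau)$.

\begin{lemma}\label{A} Let $u\in B(U)$, and let $(a,b)$ be $(11/9,11/9)$ or $(1,e)$. There is a $\sigma$-finite measure space $(\Omega,\tau)$ and a positive map $A:\bD_U\to(L^1_\tau,L^\oo_\tau)$, with bounds $(a,b)$, such that $u^o\prec Au$.
\end{lemma}
\begin{proof} We may assume $u\ne0$.

\textbf{Equal bounds.} Let $\ell=7/8$ and $\Omega=(0,\|u^o\|_\oo)$. For $s\in\Omega$ put
\[
\lambda(s)=\mu\{u^o>s\},\qquad E_s=\{s<u^o\le e^\ell s\},\qquad d\tau=\lambda(s)\frac{ds}{\ell s},
\]
and define
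\[
A_0h(s)=\frac1{\lambda(s)}\int_{E_s}h\,d\mu.
\]
Since $E_s\subseteq\{u^o>s\}\in\M$, we have $|A_0h|\le\|h\|_{D^\oo}$. For each $x$ with $u^o(x)>0$, the set $\{s:x\in E_s\}$ has measure $1$ for $ds/(\ell s)$. So $\|A_0h\|_{L^1_\tau}\le\|h\|_{L^1_\mu}$, and $A_0$ is a contraction.

Fix $r>0$ and write $z=\log(u^o/r)$ on $\{u^o>r\}$. By Lemma \ref{level}\ref{lb}, $\int_{E_s}u=\int_{E_s}u^o$. Therefore, by Fubini's theorem,
\begin{equation}\label{kern}
\int(A_0u-r)_+\,d\tau\ge\int_r^\oo\bigg(\int_{E_s}u^o\,d\mu-r\lambda(s)\bigg)\frac{ds}{\ell s}=\int_{\{u^o>r\}}u^o\,k(z)\,d\mu,
\end{equation}
where $k(z)=\min(1,z/\ell)-(z/\ell)e^{-z}$. Since $ze^{-z}\le1/e<\ell$, the function $k$ is nonnegative. We claim that $1-e^{-z}-k(z)\le2/11$ for $z\ge0$.

For $z\le\ell$, use $1-e^{-z}\le2z/(2+z)$ to get
\[
1-e^{-z}-k(z)=\Big(1-\frac{8z}7\Big)(1-e^{-z})\le\frac{2z(7-8z)}{7(2+z)}\le\frac2{11}.
\]
The last inequality is equivalent to $88z^2-70z+14\ge0$, and this quadratic has discriminant $-28$. For $z\ge\ell$,
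\[
1-e^{-z}-k(z)=\Big(\frac z\ell-1\Big)e^{-z}\le\frac{e^{-\ell-1}}\ell=\frac87e^{-15/8}<\frac2{11},
\]
because $e^{15/8}>\frac78e^2>44/7$.

Thus $k(z)\ge(\frac9{11}-e^{-z})_+$, and the right side of \eqref{kern} is at least $\int(\frac9{11}u^o-r)_+\,d\mu$. By \eqref{hinge}, $\frac9{11}u^o\prec A_0u$. Take $A=\frac{11}9A_0$.

\textbf{A contraction on $L^1$.} Let $t_0=\mu\{u^o>0\}$. For $0<t<t_0$ put $s=(u^o)^*(t)$ and
\[
\kappa_t=\chi_{\{u^o>s\}}+\theta\chi_{\{u^o=s\}},
\]
where $\theta\in[0,1]$ is chosen so that $\int\kappa_t=t$. For $t\ge t_0$ put $\kappa_t=\chi_{\{u^o>0\}}$. The functions $\kappa_t$ are core decreasing and increase with $t$. By Lemma \ref{level}\ref{lb}, $\int u\kappa_t=\int_0^t(u^o)^*$. On $\Omega=(0,\oo)$ with Lebesgue measure, define
\[
Ah(y)=\frac1y\int h\,(\kappa_{ey}-\kappa_y)\,d\mu.
\]
By \eqref{cake}, $|Ah(y)|\le y^{-1}\|h\|_{D^\oo}\int\kappa_{ey}\le e\|h\|_{D^\oo}$.

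For $0\le h\in L^1$, the function $G(t)=\int h\kappa_t$ is nondecreasing, $G(0+)=0$, and $G\le\|h\|_{L^1}$. Hence
\[
\int_0^tAh=\int_0^t\big(G(ey)-G(y)\big)\frac{dy}y=\int_t^{et}G(y)\frac{dy}y,
\]
which lies between $G(t)$ and $\|h\|_{L^1}$. The upper estimate gives the bound $1$ on $L^1$. The lower one, with $h=u$, gives $u^o\prec Au$.
\end{proof}

The three lemmas combine to give the Calder\'on property for down spaces.

\begin{theorem}\label{CD} For any two cores, the pair $(\bD_U,\bD_V)$ is both $(11/9,11/9)$-Calder\'on and $(1,e)$-Calder\'on.
\end{theorem}
\begin{proof} Let $\mathcal C$ be the set of maps with the chosen bounds. Suppose that $K(f,\cdot\,;\bD_V)\le K(g,\cdot\,;\bD_U)$, so $f^o\prec g^o$. Fix $v\in B(V)$, and let $u\in B(U)$ satisfy $u\le|g|$. Compose multiplication by $u/g$ with the map $A$ of Lemma \ref{A}, and then with the maps $W$ of Lemma \ref{W} for the bounded function $\xi=Au$. By Hardy's lemma,
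\[
\sup_{T\in\mathcal C}\int v\,Tg\,d\nu\ge\int_0^\oo(Au)^*(\widetilde v)^*\ge\int_0^\oo(u^o)^*(\widetilde v)^*.
\]
As $u\uparrow|g|$, the last integral increases to
\[
\int_0^\oo(g^o)^*(\widetilde v)^*\ge\int_0^\oo(f^o)^*(\widetilde v)^*\ge\int f^o\,\widetilde v\,d\nu\ge\int|f|\,v\,d\nu.
\]
The final step uses Lemma \ref{level}\ref{la} and \eqref{cake}. Now apply Lemma \ref{orbit}.
\end{proof}

The next result transfers upper bounds from $\bD$ to $\bE$. Later it will transfer lower bounds in the opposite direction.

\begin{theorem}\label{CE} If $(\bD_U,\bD_V)$ is $(a,b)$-Calder\'on, then $(\bE_V,\bE_U)$ is $(b,a)$-Calder\'on. In particular, $(\bE_V,\bE_U)$ is always $(11/9,11/9)$-Calder\'on and $(e,1)$-Calder\'on.
\end{theorem}
\begin{proof} Suppose $K(f,\cdot\,;\bE_U)\le K(g,\cdot\,;\bE_V)$, so $\widetilde f\prec\widetilde g$. Fix $u\in B(U)$, $\varepsilon>0$, and $v\in B(V)$ with $v\le|g|$. Lemma \ref{W}, with $\xi=u^o$, gives $h=Wu^o$ such that
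\[
\int vh\,d\nu\ge\int_0^\oo(u^o)^*(\widetilde v)^*-\varepsilon\quad\text{and}\quad K(h,t;\bD_V)\le\int_0^t(u^o)^*=K(u,t;\bD_U).
\]
By hypothesis $h=Tu$ for some $T$ with bounds $(a,b)$.

Let $S:L^\oo_\nu\to L^\oo_\mu$ be the adjoint of $T:L^1_\mu\to L^1_\nu$. Its norm is at most $a$. If $k\in L^\oo\cap\wL$ and $\phi\in L^1\cap D^\oo$, then
\[
\bigg|\int\phi\,Sk\,d\mu\bigg|=\bigg|\int k\,T\phi\,d\nu\bigg|\le b\|k\|_{\wL}\|\phi\|_{D^\oo}.
\]
Theorem \ref{dual} and monotone convergence give $\|Sk\|_{\wL}\le b\|k\|_{\wL}$. Bounded functions are dense in $\wL$, because $\|(|k|-n)_+\|_{\wL}\le\int(\widetilde k-n)_+\to0$. So $S$ extends to a map $\bE_V\to\bE_U$ with bounds $(b,a)$, and $\int u\,Sv\,d\mu=\int vh\,d\nu$.

Precede $S$ by multiplication by $v/g$. Then let $\varepsilon\to0$ and $v\uparrow|g|$. The supremum of $\int u\,Sg\,d\mu$ over all $S$ with bounds $(b,a)$ is seen to be at least
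\[
\int_0^\oo(u^o)^*(\widetilde g)^*\ge\int u^o\widetilde f\,d\mu\ge\int u|f|\,d\mu.
\]
Lemma \ref{orbit} completes the proof.
\end{proof}

\section{Lower Bounds and Exactness}\label{limits}

We begin on the half line, with Lebesgue measure and the core of intervals $(0,x]$.

\begin{lemma}\label{low} Suppose that each nonnegative, nonincreasing step function $g$ of bounded support is fixed by some $T:(L^1,L^\oo)\to(\wL,L^\oo)$ with bounds $(b,a)$. If $a=b$, then $b\ge2/\sqrt3$. If $a=1$, then $b\ge e$.
\end{lemma}
\begin{proof} Take $0=t_0<t_1<\dots<t_p$, $v_1>\dots>v_{p+1}\ge0$, and positive weights $w_1,\dots,w_p$. Let $I_k=(t_{k-1},t_k]$ and $g=\sum_{k=1}^pv_k\chi_{I_k}$, and let $T$ fix $g$. Write $T_{jk}$ for the mean of $T\chi_{I_k}$ over $I_j$. Then $v_j=\sum_kT_{jk}v_k$, and the bound on $L^\oo$ gives $\sum_k|T_{jk}|\le a$. Since $v_k\le v_{j+1}+(v_k-v_{j+1})_+$,
\[
v_j\le av_{j+1}+\sum_{k\le j}|T_{jk}|(v_k-v_{j+1}).
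\]
The function $\sum_{j\ge k}w_j(v_k-v_{j+1})|I_j|^{-1}\chi_{I_j}$ has $D^\oo$ norm
\[
N_k=\max_{k\le i\le p}\frac1{t_i}\sum_{j=k}^iw_j(v_k-v_{j+1}).
\]
Pair it with $|T\chi_{I_k}|$ to get $\sum_{j\ge k}w_j(v_k-v_{j+1})|T_{jk}|\le b|I_k|N_k$. Thus
\begin{equation}\label{cert}
\sum_{j=1}^pw_jv_j\le a\sum_{j=1}^pw_jv_{j+1}+b\sum_{k=1}^p|I_k|N_k.
\end{equation}

Suppose $a=b$. Let $q=1+\sqrt3$, $v_j=q^{-j}$, $w_j=q^j$ and $t_j=(q+2)^j$ for $j\ge1$. The terms of the sum defining $N_k$ are $\beta_d=q^d-1/q$, where $d=j-k$. They satisfy $\beta_{d+1}=q\beta_d+\beta_0\le(q+1)\beta_d$. Hence
\[
\beta_0+\dots+\beta_d\le\beta_0\sum_{i=0}^d(q+1)^i\le\beta_0(q+2)^d,
\]
and $N_k\le(1-1/q)/t_k$. Also, $|I_k|/t_k=(q+1)/(q+2)$ for $k\ge2$. Divide \eqref{cert} by $p$ and let $p\to\oo$ to obtain
\[
1\le b\bigg(\frac1q+\frac{q^2-1}{q(q+2)}\bigg)=b\,\frac{6+3\sqrt3}{6+4\sqrt3}=\frac{\sqrt3}2\,b.
\]

Suppose $a=1$. Let $0<q<1<r$, $w_j=q^j$, $t_j=r^j$ for $j\ge1$, $v_k=\sum_{l=k}^pq^{-l}$ and $v_{p+1}=0$. Then $\sum_jw_j(v_j-v_{j+1})=p$. Each term of the sum defining $N_k$ is at most $1/(1-q)$, so
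\[
t_kN_k\le\frac1{1-q}\max_{d\ge0}(d+1)r^{-d}\le\frac r{(1-q)\,e\log r}.
\]
Now $|I_k|/t_k=1-1/r$ for $k\ge2$. Divide \eqref{cert} by $p$ and let $p\to\oo$ to obtain $(1-q)\,e\log r\le b(r-1)$. Let $q\to0$ and $r\to1$.
\end{proof}

On the half line, $(L^1,L^\oo)$ is both $\bD$ and $\bE$ for the core of all sets of finite measure. So Theorems \ref{CD} and \ref{CE} and Lemma \ref{low} apply to the constants of \cite{MS2} recalled in the introduction.

\begin{corollary} We have $2/\sqrt3\le m\le n\le11/9$.
\end{corollary}

With two or more variables, the same obstruction occurs inside a single couple.

\begin{theorem}\label{lowd} Consider the core of Example \ref{box}, with $d\ge2$. The Calder\'on constants of $\bD$ and $\bE$ are at least $2/\sqrt3$. If $b<e$, then $\bD$ is not $(1,b)$-Calder\'on and $\bE$ is not $(b,1)$-Calder\'on.
\end{theorem}
\begin{proof} By Theorem \ref{CE} it is enough to treat $\bE$. Suppose $\bE$ is $(b,a)$-Calder\'on, and let $g=\sum_kv_k\chi_{I_k}$ be as in Lemma \ref{low}. Fix $\rho>1$ and let
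\[
J_k=(\rho^{k-1},\rho^k]\times(0,y_k]\times(0,1]^{d-2},
\]
with $y_k$ chosen so that $|J_k|=|I_k|$. The $J_k$ are disjoint, and $J_k$ lies in a box of measure $|I_k|\rho/(\rho-1)$. So $Ph=\sum_k(|I_k|^{-1}\int_{I_k}h)\chi_{J_k}$ maps $(L^1,L^\oo)$ into $\bE$ with bounds $(\rho/(\rho-1),1)$.

Let $Qh(x)=\int_{(0,1]^{d-1}}h(x,y)\,dy$. Since $Q\widetilde h$ is a nonincreasing majorant of $|Qh|$, the map $Q$ is a contraction from $\bE$ to $(\wL,L^\oo)$ on the half line. The function $F(x,y)=g(x)\chi_{(0,1]^{d-1}}(y)$ is core decreasing and equimeasurable with $Pg$. Hence $\widetilde F\prec\widetilde{Pg}$, and $F=TPg$ for some $T$ with bounds $(b,a)$. Then $QTP$ fixes $g$ and has bounds $(b\rho/(\rho-1),a)$. Apply Lemma \ref{low} and let $\rho\to\oo$.
\end{proof}

We can now say for which cores the constant is $1$.

\begin{theorem}\label{exact} For any core, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
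\item\label{ea} $\bD$ has Calder\'on constant $1$;
\item\label{eb} $\bE$ has Calder\'on constant $1$;
\item\label{ec} $\M$ is a chain or a ring.
\end{enumerate}
In that case both are exact Calder\'on couples.
\end{theorem}
\begin{proof} If the Calder\'on constant is $1$, then \eqref{test} holds for contractions up to an arbitrary factor greater than $1$. So it holds exactly, and the couple is exact. Theorem \ref{CE} shows that \ref{ea} implies \ref{eb}.

\textbf{Chains and rings.} Suppose $\M$ is a chain. Choose a countable subfamily, containing $\emptyset$ and the $U_n$, whose measures are dense in $\{\mu(M):M\in\M\}$. After modification on a null set it is a totally ordered core, and it generates $\M$. So \ref{K4} gives \ref{ea}.

Suppose $\M$ is a ring and $f^o\prec g^o$, with $g\in L^1+D^\oo$. In the notation of Example \ref{ring}, $h\mapsto\mathbb E(h\sgn g\mid\mathcal F)$ is a contraction from $\bD$ to $(L^1(\mathcal F),L^\oo(\mathcal F))$ that takes $g$ to $g^o$. By \ref{K1}, a contraction of that couple takes $g^o$ to $f^o$. Finally, $h\mapsto hf/f^o$ is a contraction back to $\bD$ that takes $f^o$ to $f$. So \ref{ea} holds.

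\textbf{Two consequences of exactness.} Assume \ref{eb}. Let $A_1\subset A_2\subset A_3$ be members of $\M$ with measures $0<t_1<t_2<t_3$. We claim:
\begin{enumerate}[label=(\roman*)]
\item\label{V} if $A_1\cup(A_3\setminus A_2)\in\M$, then $A_3\setminus A_2\in\M$;
\item\label{L} if $A_2\setminus A_1\in\M$, then $A_3\setminus A_1\in\M$.
\end{enumerate}
Write $\chi_i=\chi_{A_i}$, $g=\chi_1+\chi_2+\chi_3$, and
\[
k_1=\frac{t_1}{t_2}\chi_2,\qquad k_2=\chi_1+\frac{t_2-t_1}{t_3-t_1}(\chi_3-\chi_1).
\]
Fix $l\in\{1,2\}$ and let $f=g-\chi_l+k_l$. This is $g$ averaged over $A_2$ when $l=1$, and over $A_3\setminus A_1$ when $l=2$. Both $f$ and $g$ are core decreasing and $f\prec g$, so $f=Sg$ for a contraction $S$ of $\bE$. For all $i$ and $j$,
\[
\int_{A_i}S\chi_j\le\min(t_i,t_j)=\int_{A_i}\chi_j.
\]
If $i\ne l$, then $\int_{A_i}f=\int_{A_i}g$, so equality holds for every $j$. Taking $j=i$ shows that $S\chi_i=1$ on $A_i$. Since $\|S\chi_i\|_{L^1}\le t_i$, we get $S\chi_i=\chi_i$. It follows that $S\chi_l=k_l$.

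So $S$ preserves the integral of every linear combination of the $\chi_i$. If $M\in\M$ and $\chi_M$ is such a combination, then
\[
\mu(M)=\int S\chi_M\le\|S\chi_M\|_{\wL}\le\mu(M).
\]
Thus $S\chi_M$ equals its least core decreasing majorant, and its level sets are in $\M$. For $l=1$ and $M=A_1\cup(A_3\setminus A_2)$, we have $S\chi_M=\chi_{A_3\setminus A_2}+(t_1/t_2)\chi_2$. This proves \ref{V}. For $l=2$ and $M=A_2\setminus A_1$, the function $S\chi_M$ is a positive multiple of $\chi_{A_3\setminus A_1}$. This proves \ref{L}.

\textbf{The dichotomy.} Suppose that $\M$ is not a chain, and take incomparable $N_1,N\in\M$. Then $N_2=N\setminus N_1$ is not null, and it belongs to $\M$. This is clear if $N_1\cap N$ is null. Otherwise it follows from \ref{V}, applied to $N_1\cap N\subset N_1\subset N_1\cup N$.

Next, let $P,P',C\in\M$, where $P$ and $P'$ are disjoint subsets of $C$ and $P'$ is not null. Then
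\begin{equation}\label{compl}
C\setminus P\in\M.
\end{equation}
This is trivial if $P$ is null or $C=P\cup P'$. Otherwise it follows from \ref{L}, applied to $P\subset P\cup P'\subset C$.

Given $M,M'\in\M$, let $C=M\cup M'\cup N_1\cup N_2$. By \eqref{compl}, $N_3=C\setminus N_1\in\M$. Apply \eqref{compl} with $(P,P')$ equal to $(M\cap N_1,N_3)$ and then to $(M\cap N_3,N_1)$. Intersecting the two resulting sets gives $C\setminus M\in\M$, so $M'\setminus M\in\M$. Thus $\M$ is a ring, and \ref{ec} holds.
\end{proof}

\section{Interpolation}\label{interp}

The final theorem gathers the consequences for interpolation spaces. For a totally ordered core, parts \ref{sb}--\ref{se} recover the description in \cite[Theorem 8.10]{SS}. Part \ref{sf} extends a result proved on the line in \cite{MS2}.

\begin{theorem}\label{summ} Let $\mathcal A$ be any core of a $\sigma$-finite measure space.
\begin{enumerate}[label=(\alph*)]
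\item\label{sa} The couples $(L^1,D^\oo)$ and $(\wL,L^\oo)$ have Calder\'on constant at most $11/9$ and divisibility constant $1$.
\item\label{sb} If $X$ is u.r.i., then $X^o$ and $X\dn$ are exact interpolation spaces for $(L^1,D^\oo)$, and $\widetilde X$ is an exact interpolation space for $(\wL,L^\oo)$.
\item\label{sc} Let $Y$ be an exact interpolation space for $(L^1,D^\oo)$ and let $Z$ be one for $(\wL,L^\oo)$. Then $Y=X_1^o$ and $Z=\widetilde{X_2}$ for some u.r.i.\ spaces $X_1$ and $X_2$, with
\[
\|f^o\|_{X_1}\le\|f\|_Y\le\tfrac{11}9\|f^o\|_{X_1}\quad\text{and}\quad\|\widetilde f\|_{X_2}\le\|f\|_Z\le\tfrac{11}9\|\widetilde f\|_{X_2}.
\]
\item\label{sd} If $Y$ has the Fatou property, $X_1$ may be chosen to have it, and then $Y=X_1\dn$. If $Z$ has it, $X_2$ may be chosen to have it, and then $Z=(X_2'\dn)'$.
\item\label{se} Identical norms can be achieved in \ref{sc} for every $Y$ if and only if $\M$ is a chain or a ring. The same is true for $Z$.
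\item\label{sf} If $X_0$ and $X_1$ are u.r.i.\ and $(X_0,X_1)$ has finite Calder\'on constant, then so do $(X_0^o,X_1^o)$ and $(\widetilde{X_0},\widetilde{X_1})$. In particular, $(L^p\dn,L^q\dn)$ and $(\widetilde{L^p},\widetilde{L^q})$ are Calder\'on couples for all $1\le p,q\le\oo$.
\end{enumerate}
\end{theorem}
\begin{proof} Part \ref{sa} is contained in Theorems \ref{div}, \ref{CD} and \ref{CE}. If $X=(L^1,L^\oo)_\Phi$, Theorem \ref{Kf} shows that $X^o=\bD_\Phi$ and $\widetilde X=\bE_\Phi$, with identical norms. Together with \ref{K1} and Theorem \ref{dual} this proves \ref{sb}. Together with \ref{K3} it proves \ref{sc}.

For \ref{sd}, we first check that $\|h\|_X=\|h\|_{X''}$ when $X$ is u.r.i.\ and $0\ne h\in B$. If $0\le h_n\uparrow h$, the ratios $\int_0^th_n^*/\int_0^th^*$ extend continuously to $t\in[0,\oo]$ and increase to $1$ there. By Dini's theorem they converge uniformly. So $\|h_n\|_X\to\|h\|_X$, and \eqref{LL} applies. The inequalities of \ref{sc} therefore hold for $f\in B$ with $X_j''$ in place of $X_j$. The Fatou property and Lemmas \ref{maj} and \ref{level} extend them to all $f$. Now use Theorem \ref{dual}.

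If $\M$ is a chain or a ring, Theorem \ref{exact} and \ref{K3} give identical norms. Conversely, suppose identical norms can always be achieved for one of the couples, and fix $g\ne0$ in its sum space. The orbit $\{Tg\}$, normed by the infimum of the norms of the operators $T$ on the couple, is an exact interpolation space, see \cite{BK}. Its norm is then monotone with respect to the $K$-functional. So every $f$ with $K(f,\cdot)\le K(g,\cdot)$ has orbit norm at most $1$. The Calder\'on constant is $1$, and Theorem \ref{exact} proves \ref{se}.

For \ref{sf}, let $c=11/9$, $\mathbf X=(X_0,X_1)$ and $\mathbf X^o=(X_0^o,X_1^o)$. Apply Theorem \ref{CD} to $\mathcal A$ and the core of all sets of finite measure, in both orders. For each $f\in L^1+D^\oo$ we get maps $P_f:\bD\to(L^1,L^\oo)$ and $Q_f:(L^1,L^\oo)\to\bD$, with bounds $(c,c)$, such that $P_ff=f^o$ and $Q_ff^o=f$. By the $K$-method they also map between $\mathbf X^o$ and $\mathbf X$ with bounds $(c,c)$. If $K(f,\cdot\,;\mathbf X^o)\le K(g,\cdot\,;\mathbf X^o)$, it follows that $K(f^o,\cdot\,;\mathbf X)\le c^2K(g^o,\cdot\,;\mathbf X)$. If $\mathbf X$ is $(C,C)$-Calder\'on, some $T$ with bounds $(c^2C,c^2C)$ takes $g^o$ to $f^o$. Then $Q_fTP_g$ takes $g$ to $f$ and has bounds $(c^4C,c^4C)$. The argument for $(\widetilde{X_0},\widetilde{X_1})$ is the same, using Theorem \ref{CE}. The last statement follows because $(L^p,L^q)$ has finite Calder\'on constant, see \cite{Sp}.
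\end{proof}

\end{document}
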